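\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ncrank}{\operatorname{ncrank}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\bpi}{\overline{\pi}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Overgroups of least rank in free groups,\\ via non-commutative rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{compressed rank} of a finitely generated subgroup $H$ of a free group is the least rank of a subgroup containing $H$. Equivalently, it is the least $r$ for which a given homomorphism of free groups factors through a free group of rank $r$. The standard way to compute it is to search through exponentially many quotients of a graph. We give deterministic polynomial time algorithms to compute:
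(1) the compressed rank, with an optimal factorization;
(2) the largest optimal overgroup, which is the $L^2$-closure of $H$;
(3) the smallest optimal overgroup.
We also list all optimal overgroups with polynomial delay. The compressed rank and the $L^2$-closure can even be computed in randomized NC, although membership in $H$ itself is P-complete.

The problem asks for the best partition of the vertices of a labelled graph. We relax partitions to linear spaces of functions, and the resulting dimension inequalities can be tested by operator scaling. We then show that a canonical optimal space is closed under pointwise multiplication, so that it comes from a partition and no rounding is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

We first define the compressed rank, recall what is known about it, and state our results. We then describe the algorithm, which can be understood without any group theory, and explain why it is correct. The introduction ends with some applications.

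\subsection{The compressed rank: basic notions}

The rank of a linear map is the least dimension of a space through which it factors. The same definition makes sense for free groups. Let $F$ be a free group, let $\varphi:F_m\to F$ send the generators to words $w_1,\dots,w_m$, and let $H=\langle w_1,\dots,w_m\rangle$. Subgroups of $F$ are free, so the least $r$ for which $\varphi$ factors through $F_r$ is
\[
\bpi(H)=\min\{\rk J: H\le J\le F\}.
\]
This is the \emph{compressed rank} of $H$. We write $\Crit(H)$ for the set of subgroups $J$ attaining the minimum.

Unlike dimension, rank is not monotone, so $\bpi(H)$ can be smaller than $\rk H$. For example, $\langle a^2,b^2,ab\rangle$ has rank $3$ and lies in $\langle a,b\rangle$. When $\bpi(H)=\rk H$, the subgroup is called \emph{compressed}~\cite{DV96}. The set $\Crit(H)$ can be large. For $H=\langle a_1^2,\dots,a_n^2\rangle$, abelianizing shows that $\bpi(H)=n$, and all $2^n$ subgroups $\langle a_1^{e_1},\dots,a_n^{e_n}\rangle$ with $e_i\in\{1,2\}$ are optimal.

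\paragraph{\textit{Input size conventions}}
The input is a list of $m\ge1$ non-empty words $w_1,\dots,w_m$ in a basis of $F$. They need not be reduced or independent. We write $N$ for their total length, $A$ for the set of basis letters that occur, and $n=|A|$. Neither $m$ nor $n$ is fixed, and both are at most $N$.

\subsection{The compressed rank: known and new results}

\paragraph{\textit{Finding the optimal overgroups}}
By a theorem of Takahasi~\cite{Tak51}, only finitely many overgroups need to be examined. They correspond to quotients of the Stallings graph of $H$~\cite{Sta83}, and listing these gives an algorithm; see Miasnikov, Ventura and Weil~\cite{MVW07}. As the example above shows, the list can be exponentially long. We know of no published polynomial time algorithm. For free monoids the analogous problem is hard: N\'eraud~\cite{Ner90} showed that it is NP-complete to decide whether a finite set of words lies in a submonoid with fewer generators.

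The structure of the optimum was determined by Jaikin-Zapirain, whose paper is the closest to ours. Recall that $H$ is \emph{inert} if $\rk(H\cap J)\le\rk J$ for every $J\le F$.

\begin{theorem}[\cite{Jai24}]\label{thm:jaikin}
A finitely generated $H\le F$ is inert if and only if it is compressed. The set $\Crit(H)$ is closed under intersections and joins, and its largest element is the $L^2$-closure of $H$.
\end{theorem}

We denote the smallest and largest elements of $\Crit(H)$ by $H_{\min}$ and $H_{\max}$. Their existence will also follow from our proofs, and the reader may take $H_{\max}$ as the definition of the $L^2$-closure. Here is our main result.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $w_1,\dots,w_m$, runs in time $\mathrm{poly}(N)$ and outputs:
\begin{enumerate}
\item the number $\bpi(H)$;
\item a basis of $H_{\max}$, and each $w_i$ written in this basis;
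\item a basis of $H_{\min}$, and each $w_i$ written in this basis.
\end{enumerate}
Moreover, $\Crit(H)$ can be listed without repetition, with delay $\mathrm{poly}(N)$.
\end{theorem}

Either of the last two items is an optimal factorization of $\varphi$.

\paragraph{\textit{Parallel computation}}
Algorithms for subgroups of free groups usually begin by folding a graph. This step appears to be inherently sequential, since membership in $H$ is P-complete~\cite{AM84}. Our reduction does not need it, and this has the following consequence.

\begin{theorem}\label{thm:parallel}
The number $\bpi(H)$ and a folded graph representing $H_{\max}$ can be computed in randomized $\mathrm{NC}^2$, with bounded error. Membership of a word in $H_{\max}$ can be decided within the same bounds.
\end{theorem}

\subsection{Efficient computation via dimension inequalities}\label{sec:overview}

Let $\Gamma$ be the graph made of $m$ subdivided circles through a base vertex $o$, where the $i$th circle spells $w_i$. Each edge is directed and labelled by a letter $a\in A$, and traversing it backwards reads $a^{-1}$. Let $V$ be the vertex set and $E_a$ the set of edges labelled $a$. Thus
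\[
|V|=N-m+1,\qquad \sum_{a\in A}|E_a|=N .
\]
We write $s(e)$ and $t(e)$ for the source and target of an edge $e$.

Fix a field $K$. Define $\sigma_a,\tau_a:K^V\to K^{E_a}$ by
\[
(\sigma_af)(e)=f(s(e)),\qquad(\tau_af)(e)=f(t(e)),
\]
and define the \emph{cost} of a subspace $U\subseteq K^V$ as
\begin{equation}\label{eq:cost}
c(U)=\sum_{a\in A}\dim(\sigma_aU+\tau_aU)-\dim U .
\end{equation}
If $U$ is the space of functions pulled back from a folded quotient of $\Gamma$, then $c(U)$ is the number of edges of that quotient minus its number of vertices. This is one less than the rank of the corresponding overgroup. Allowing other subspaces does not lower the minimum.

\begin{theorem}[Theorem~\ref{thm:exact} rephrased]\label{thm:minmax}
Over every field,
\[
\bpi(H)-1=\min\{c(U):1\in U\subseteq K^V\}.
\]
Among the minimizers satisfying $\sigma_aU=\tau_aU$ for all $a$, there is a largest one. It is the space of functions on a quotient of $\Gamma$ that represents $H_{\min}$.
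\end{theorem}

\paragraph{\textit{The algorithm}}
A minimum over subspaces of this kind is a \emph{non-commutative rank}. It can be computed in polynomial time by the operator scaling algorithm of Garg, Gurvits, Oliveira and Wigderson~\cite{GGOW20}, or by the algebraic algorithm of Ivanyos, Qiao and Subrahmanyam~\cite{IQS18}.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm 1: the compressed rank.}

\textbf{Input:} words $w_1,\dots,w_m$.
\begin{enumerate}
\item Build $\Gamma$ and the $2n$ maps $\sigma_a,\tau_a$, over $K=\Q$.
\item Divide by the constant functions, and view all these maps as going from $K^V/K1$ to $\bigoplus_a\,(K^{E_a}/K1)$.
\item Compute the non-commutative rank $R$ of this tuple.
\end{enumerate}
\textbf{Output:} $R+m+n-N$.
\end{minipage}}
\end{center}

\paragraph{\textit{Why the relaxation is exact}}
A space of functions containing $1$ comes from a partition exactly when it is closed under multiplication. So the goal is to show that an optimal $U$ does not become more expensive when it is replaced by $U\cdot U$. Optimality of $U$ is a family of dimension inequalities, one for each subspace of $U/K1$. Together they say that a single symbolic matrix has a right inverse. This property survives tensoring with $U$, and $U\cdot U/U$ is a quotient of that tensor product. Section~\ref{sec:exact} carries this out.

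\paragraph{\textit{Relation to earlier work}}
Cost functions like~\eqref{eq:cost} appear in Friedman's \emph{maximum excess} of a sheaf on a graph~\cite{Fri15} and in Shomroni's polymatroids on Stallings graphs~\cite{Sho26}. The work of Jaikin-Zapirain~\cite{Jai24} expresses $\bpi(H)$ as the rank of a matrix over a skew field. Extensions to all coefficient fields, including one by Le, are discussed in~\cite{SR26}. The numerical identity in Theorem~\ref{thm:minmax} is a finite-dimensional form of that rank formula, and we do not claim the formula as new. Our contributions are the algorithms, the description of the optimal subspace, and a short proof that does not use those papers.

Two ingredients of the proof have precedents. Twisting Malcev--Neumann series by a representation is used by Kielak and Sun~\cite{KS24}. Showing that an extremal subspace is a subalgebra is also the strategy in the linear Kneser theorem of Bachoc, Serra and Z\'emor~\cite{BSZ18}.

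\subsection{Applications}

\begin{itemize}
\item \emph{Inertia.} Problem 19.104 of the Kourovka Notebook asked whether inertia is decidable, and Theorem~\ref{thm:jaikin} answered it. Ivanov~\cite{Iva18} had earlier given an exponential time test for strong inertia. By Theorem~\ref{thm:main}, inertia can be decided in polynomial time, and a violating subgroup can be found when there is one.

\item \emph{Random permutations.} Let $F$ have finite rank, and let $\alpha:F\to S_k$ be a uniformly random homomorphism. For fixed $d$, the probability that $\alpha(H)$ preserves $\{1,\dots,d\}$ is $\Theta(k^{-d\bpi(H)})$ as $k\to\infty$; see~\cite{Sho26}, and~\cite{PP15} for $d=1$. This exponent is therefore computable in polynomial time.

\item \emph{Primitivity rank.} The primitivity rank $\pi(H)$ is the least rank of an overgroup in which $H$ is not a free factor, or $\infty$ if there is none~\cite{PP15}. We decide in polynomial time whether $\pi(H)\le\rk H$, and compute $\pi(H)$ in that case.
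\end{itemize}

\paragraph{\textit{Dictionary}}
The table below matches the objects used in the technical sections.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Subgroups} & \textbf{Partitions of $V$} & \textbf{Subspaces of $K^V$}\\ \hline
Overgroup of $H$ & Folded partition & Folded subalgebra\\ \hline
Rank minus one & Edges minus vertices & Cost\\ \hline
Larger overgroup & Coarser partition & Smaller subspace\\ \hline
$H_{\min}$ & Finest optimal partition & Largest folded minimizer\\ \hline
\end{tabular}
\end{center}

\paragraph{\textit{Organization of the paper}}
Section~\ref{sec:nc} collects the facts we use about non-commutative rank. Section~\ref{sec:partitions} turns the problem into one about partitions, and Section~\ref{sec:reduction} reduces its linear relaxation to non-commutative rank. Section~\ref{sec:exact} proves Theorem~\ref{thm:minmax}, and Section~\ref{sec:algorithms} proves Theorems~\ref{thm:main} and~\ref{thm:parallel}. The applications are derived in Section~\ref{sec:consequences}, and Section~\ref{sec:open} lists open questions.

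\section{Non-commutative rank}\label{sec:nc}

All vector spaces over $K$ in this section are finite dimensional. For a tuple $\bM=(M_1,\dots,M_k)$ of linear maps $X\to Y$ and a subspace $W\subseteq X$, write $\bM(W)=\sum_iM_iW$.

\begin{definition}[\textbf{Non-commutative rank}]
\[
\ncrank(\bM)=\min_{W\subseteq X}\big(\dim X-\dim W+\dim\bM(W)\big).
\]
A subspace $W$ attaining the minimum is called \emph{optimal}.
\end{definition}

Let $\Phi$ be the free group on $z_1,\dots,z_k$, with a bi-invariant total order. The formal sums $\sum_{g\in\Phi}c_gg$, with $c_g\in K$ and well-ordered support, form the Malcev--Neumann skew field $K((\Phi))$. Each coefficient of a product of two such series is a finite sum.

\begin{theorem}[\cite{FR04,Lew74}]\label{thm:skew}
The rank of $\sum_iz_iM_i$ over $K((\Phi))$ equals $\ncrank(\bM)$.
\end{theorem}

Fortin and Reutenauer~\cite{FR04}, building on work of Cohn, prove this with the free skew field in place of $K((\Phi))$. Lewin~\cite{Lew74} proves that the skew subfield of $K((\Phi))$ generated by $K$ and the $z_i$ is the free skew field. The rank of a matrix does not change under an extension of skew fields, which gives the form above.

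We use three further results. They are usually stated for square matrices, and the first two extend to rectangular ones by padding with zeros.

\begin{theorem}[\cite{GGOW20}]\label{thm:GGOW}
Over $\Q$, the number $\ncrank(\bM)$ can be computed in deterministic time polynomial in the bit size of $\bM$.
\end{theorem}

\begin{theorem}[\cite{IQS18}]\label{thm:IQS}
There is a constant $C$ with the following property. If $K$ is a finite field with at least $(\dim X+\dim Y+2)^C$ elements, then an optimal subspace for $\bM$ can be found deterministically with polynomially many field operations.
\end{theorem}

\begin{theorem}[\cite{DM17}]\label{thm:DM}
Let $\bM$ be a tuple of $r\times r$ matrices over $\Q$ with $\ncrank(\bM)=r$. For every $d\ge\max(1,r-1)$ there are $d\times d$ matrices $B_i$ over $\Q$ such that $\sum_iM_i\otimes B_i$ is invertible.
\end{theorem}

The skew field enters the proof of exactness only through the next lemma. Its proof is the twisting argument mentioned in the introduction.

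\begin{lemma}\label{lem:twist}
Suppose $\ncrank(\bM)=\dim Y$. For any vector space $Z$ and any $\rho_1,\dots,\rho_k\in\GL(Z)$,
\[
\ncrank(M_1\otimes\rho_1,\dots,M_k\otimes\rho_k)=\dim Y\cdot\dim Z .
\]
\end{lemma}

\begin{proof}
We may assume $Y\ne0$ and $Z=K^d$ with $d\ge1$. Put $D=K((\Phi))$, and let $\rho:\Phi\to\GL_d(K)$ be the homomorphism with $\rho(z_i)=\rho_i$. Define
\[
\theta:D\to M_d(D),\qquad\theta\Big(\sum_gc_gg\Big)=\sum_gc_g\,\rho(g)\,g .
\]
The support of each entry of $\theta(x)$ lies in the support of $x$, so $\theta$ is well defined. It is additive and sends $1$ to the identity. It is also multiplicative, because $\rho(g)\rho(h)=\rho(gh)$ and coefficients of products are finite sums.

By Theorem~\ref{thm:skew}, the matrix $L=\sum_iz_iM_i$ has full row rank over $D$. So $LR=I$ for some matrix $R$ over $D$. Applying $\theta$ to every entry gives $\theta(L)\theta(R)=I$. Hence
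\[
\theta(L)=\sum_iz_i(M_i\otimes\rho_i)
\]
has full row rank over $D$. Now apply Theorem~\ref{thm:skew} again.
\end{proof}

\section{From overgroups to partitions}\label{sec:partitions}

This section recalls the standard description of overgroups by quotient graphs~\cite{Tak51,Sta83,MVW07}. We keep the notation of Section~\ref{sec:overview}.

\begin{definition}[\textbf{Folded partitions}]
A partition $P$ of $V$, with equivalence relation $\sim$, is \emph{folded} if for every $a\in A$ and all $e,e'\in E_a$,
\[
s(e)\sim s(e')\iff t(e)\sim t(e').
\]
The graph $\Gamma/P$ is obtained by identifying equivalent vertices, and identifying edges that have the same label and equivalent sources. We let $J_P\le F$ be the group of labels of closed paths in $\Gamma/P$ at the image of $o$.
\end{definition}

Clearly $H\le J_P$. If $P$ refines $P'$, then $\Gamma/P$ maps onto $\Gamma/P'$, so $J_P\le J_{P'}$.

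In $\Gamma/P$, distinct edges with the same label have distinct sources and distinct targets. A path without backtracking therefore has a reduced label, and the fundamental group of $\Gamma/P$ maps isomorphically onto $J_P$. In particular,
\begin{equation}\label{eq:rank}
\rk J_P=|E(\Gamma/P)|-|P|+1 .
\end{equation}
Given $P$, a spanning tree of $\Gamma/P$ yields a basis of $J_P$, with one element for each edge outside the tree. Tracing a reduced word from the base vertex tests whether it lies in $J_P$ and, if so, writes it in this basis. All of this takes polynomial time.

For each $v\in V$, fix the label $g_v$ of a path in $\Gamma$ from $o$ to $v$ of length at most $N$. For a subgroup $J\ge H$, let $P_J$ be the partition defined by
\[
u\sim v\iff g_ug_v^{-1}\in J .
\]

\begin{lemma}\label{lem:partitions}
We have $\bpi(H)=\min\{\rk J_P:P\text{ folded}\}$. Moreover, if $J\in\Crit(H)$, then $P_J$ is folded and $J=J_{P_J}$.
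\end{lemma}

\begin{proof}
Let $J\ge H$. For $e\in E_a$ we have $g_{s(e)}ag_{t(e)}^{-1}\in H$, so $Jg_{t(e)}=Jg_{s(e)}a$. Thus $v\mapsto Jg_v$ is a map of labelled graphs from $\Gamma$ to the coset graph of $J$. Its fibres are the blocks of $P_J$. Since $a$ permutes the cosets, $P_J$ is folded, and the image of the map is a copy of $\Gamma/P_J$.

The fundamental group of a connected subgraph is a free factor of the fundamental group of the whole graph. So $J_{P_J}$ is a free factor of $J$. It follows that $\rk J_{P_J}\le\rk J$, and that $J_{P_J}=J$ when the two ranks are equal and finite. Since $H\le J_{P_J}$, both claims follow.
\end{proof}

We call a folded partition $P$ \emph{optimal} if $\rk J_P=\bpi(H)$. By the lemma, $\Crit(H)$ consists of the groups $J_P$ with $P$ optimal.

\section{Reduction to non-commutative rank}\label{sec:reduction}

We now study the cost~\eqref{eq:cost} on all subspaces that contain the constant function $1$. Let $c_{\min}$ be its minimum over these subspaces. A \emph{minimizer} is a subspace $U\ni1$ with $c(U)=c_{\min}$.

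\begin{construction}\label{con:main}
Let
\[
X=K^V/K1,\qquad Y=\bigoplus_{a\in A}\big(K^{E_a}/K1\big).
\]
The maps $\sigma_a$ and $\tau_a$ preserve constants, so each induces a map from $X$ to the $a$th summand of $Y$. Let $\bM_\Gamma$ be the resulting tuple of $2n$ maps $X\to Y$.
\end{construction}

Here $\dim X=N-m$ and $\dim Y=N-n$. Represent $X$ by functions vanishing at $o$, and the $a$th summand of $Y$ by functions vanishing on one fixed edge of $E_a$. The matrices of $\bM_\Gamma$ then have entries in $\{0,1,-1\}$.

\begin{lemma}\label{lem:reduction}
We have $c_{\min}=\ncrank(\bM_\Gamma)+m+n-N-1$. A subspace $U\ni1$ is a minimizer if and only if $U/K1$ is optimal for $\bM_\Gamma$.
\end{lemma}

\begin{proof}
Let $W=U/K1$. Every $E_a$ is non-empty, so each space $\sigma_aU+\tau_aU$ contains the one-dimensional space of constants. Also $\bM_\Gamma(W)=\bigoplus_a\big((\sigma_aU+\tau_aU)/K1\big)$. Hence
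\[
c(U)=\dim\bM_\Gamma(W)-\dim W+n-1 .
\]
Minimize over $W$ and use $\dim X=N-m$.
\end{proof}

\begin{lemma}\label{lem:lattice}
Sums and intersections of minimizers are minimizers. In particular, there is a largest minimizer $U_{\max}$.
\end{lemma}

\begin{proof}
Write $\partial_aU=\sigma_aU+\tau_aU$. Then $\partial_a(U+U')=\partial_aU+\partial_aU'$ and $\partial_a(U\cap U')\subseteq\partial_aU\cap\partial_aU'$. Taking dimensions gives
\[
c(U+U')+c(U\cap U')\le c(U)+c(U').
\]
If $U$ and $U'$ are minimizers, the right side is $2c_{\min}$. Each term on the left is at least $c_{\min}$, so both equal $c_{\min}$.
\end{proof}

\subsection{Folding subspaces}

\begin{definition}[\textbf{Folded subspaces}]
A subspace $U\ni1$ is \emph{folded} if $\sigma_aU=\tau_aU$ for every $a\in A$.
\end{definition}

For a partition $P$ of $V$, let $U_P$ be the space of functions that are constant on each block.

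\begin{lemma}\label{lem:UP}
The space $U_P$ is folded if and only if $P$ is folded. In that case $c(U_P)=\rk J_P-1$.
\end{lemma}

\begin{proof}
The space $\sigma_aU_P$ consists of the functions on $E_a$ that are constant on the classes of the relation $s(e)\sim s(e')$. The space $\tau_aU_P$ has the same description with $t$ in place of $s$. The two spaces agree exactly when the two relations agree. Their common dimension is then the number of edges of $\Gamma/P$ labelled $a$. Since $\dim U_P=|P|$, the formula follows from~\eqref{eq:rank}.
\end{proof}

The next lemma is a linear version of Stallings folding.

\begin{lemma}\label{lem:fold}
Every subspace $U\ni1$ contains a largest folded subspace $U^\circ$, and $c(U^\circ)\le c(U)$. It can be computed from $U$ with $\mathrm{poly}(N)$ field operations.
\end{lemma}

\begin{proof}
Suppose that $U$ is not folded. By the symmetry between $\sigma_a$ and $\tau_a$, we may assume $\tau_aU\not\subseteq\sigma_aU$ for some $a$. Put
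\[
U'=\{f\in U:\tau_af\in\sigma_aU\},\qquad k=\dim(\sigma_aU+\tau_aU)-\dim\sigma_aU>0 .
\]
The space $U'$ is the kernel of the surjection $U\to(\sigma_aU+\tau_aU)/\sigma_aU$ induced by $\tau_a$. So $\dim U'=\dim U-k$.

We have $\sigma_aU'+\tau_aU'\subseteq\sigma_aU$, so passing to $U'$ lowers the $a$th term of~\eqref{eq:cost} by at least $k$. The other terms of the sum do not increase. Thus $c(U')\le c(U)$.

If $U''\subseteq U$ is folded, then $\tau_aU''=\sigma_aU''\subseteq\sigma_aU$, so $U''\subseteq U'$. In particular $1\in U'$. Repeating the step fewer than $N$ times produces a folded subspace that contains every folded subspace of $U$.
\end{proof}

\section{Exactness of the relaxation}\label{sec:exact}

The proof of Theorem~\ref{thm:minmax} takes quotients and tensor products of function spaces. These are no longer spaces of functions on $V$, so we need a more general setting.

\begin{definition}[\textbf{Systems}]
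A \emph{system} $\cX$ consists of finite-dimensional spaces $X$ and $X_a$, for $a\in A$, with linear maps $\sigma_a,\tau_a:X\to X_a$. Its cost is
\[
c(\cX)=\sum_a\dim X_a-\dim X .
\]
We write $\bM_\cX$ for the tuple of all the $\sigma_a$ and $\tau_a$, viewed as maps $X\to\bigoplus_aX_a$.
\end{definition}

A morphism of systems is a family of linear maps commuting with all the $\sigma_a$ and $\tau_a$. Subsystems and quotients are defined in the usual way, and $c(\cX/\cX')=c(\cX)-c(\cX')$. The tensor product $\cX\otimes\cZ$ has spaces $X\otimes Z$ and $X_a\otimes Z_a$, and maps $\sigma_a\otimes\sigma_a$ and $\tau_a\otimes\tau_a$.

\begin{definition}[\textbf{Full systems}]
A system is \emph{full} if each of its quotients has cost at most $0$.
\end{definition}

A quotient of a full system is clearly full.

\begin{lemma}\label{lem:full}
A system $\cX$ is full if and only if $\ncrank(\bM_\cX)=\sum_a\dim X_a$.
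\end{lemma}

\begin{proof}
Fix $W\subseteq X$. Among the subsystems whose first space is $W$, the cheapest has $a$th space $\sigma_aW+\tau_aW$. Its cost is $\dim\bM_\cX(W)-\dim W$. So the least cost of a subsystem is $\ncrank(\bM_\cX)-\dim X$. By additivity of cost, $\cX$ is full exactly when this least cost equals $c(\cX)$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $\cX$ be full, and let $\cZ$ be a system in which all the maps $\sigma_a,\tau_a$ are surjective. Then $\cX\otimes\cZ$ is full.
\end{lemma}

\begin{proof}
Two surjections from $Z$ onto the same space differ by an automorphism of $Z$. So there are $\rho_a\in\GL(Z)$ with $\tau_a=\sigma_a\rho_a$ in $\cZ$. Let $\cZ_\rho$ be the system in which every space is $Z$ and the two maps for the letter $a$ are $\mathrm{id}$ and $\rho_a$. The identity of $Z$, together with the maps $\sigma_a:Z\to Z_a$, is a surjective morphism $\cZ_\rho\to\cZ$. Hence $\cX\otimes\cZ$ is a quotient of $\cX\otimes\cZ_\rho$.

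The tuple $\bM_{\cX\otimes\cZ_\rho}$ is obtained by tensoring each member of $\bM_\cX$ with an element of $\GL(Z)$. By Lemmas~\ref{lem:full} and~\ref{lem:twist}, the system $\cX\otimes\cZ_\rho$ is full. So its quotient $\cX\otimes\cZ$ is full.
\end{proof}

For subspaces $U,U'\subseteq K^V$, let $UU'$ be the span of the pointwise products $ff'$ with $f\in U$ and $f'\in U'$. The following lemma is the main step.

\begin{lemma}[\textbf{Product lemma}]\label{lem:product}
Let $U$ be a folded minimizer, and let $U'$ be any folded subspace. Then $UU'$ is folded and
\[
c(UU')\le c(U').
\]
\end{lemma}

\begin{proof}
The maps $\sigma_a,\tau_a:K^V\to K^{E_a}$ are algebra homomorphisms. Therefore
\[
\sigma_a(UU')=(\sigma_aU)(\sigma_aU')=(\tau_aU)(\tau_aU')=\tau_a(UU'),
\]
and $UU'$ is folded.

For a folded subspace $T$, let $\cS(T)$ be the system with first space $T$ and $a$th space $\sigma_aT=\tau_aT$. Its maps are surjective, its cost is $c(T)$, and it contains $\cS(K1)$.

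We claim that $\cS(U)/\cS(K1)$ is full. Each of its quotients has the form $\cS(U)/\cX$, where $\cS(K1)\subseteq\cX\subseteq\cS(U)$. The first space $X$ of $\cX$ contains $1$, and $X_a\supseteq\sigma_aX+\tau_aX$. So
\[
c(\cX)\ge c(X)\ge c_{\min}=c(U),
\]
which gives $c(\cS(U)/\cX)\le0$. This proves the claim. By Lemma~\ref{lem:tensor}, the system
\[
\big(\cS(U)/\cS(K1)\big)\otimes\cS(U')
\]
is full as well.

Pointwise multiplication, on $V$ and on each $E_a$, is a surjective morphism $\cS(U)\otimes\cS(U')\to\cS(UU')$. It maps $\cS(K1)\otimes\cS(U')$ onto the subsystem $\cS(U')$. Hence $\cS(UU')/\cS(U')$ is a quotient of the full system above. Its cost, which is $c(UU')-c(U')$, is therefore at most $0$.
\end{proof}

We also need the fact that every unital subalgebra $U$ of $K^V$ equals $U_P$ for some partition $P$. To see this, put $u\sim v$ when all functions in $U$ agree on $u$ and $v$, so that $U\subseteq U_P$. If $u\not\sim v$, some function in $U$ is $1$ at $u$ and $0$ at $v$. The product of these functions over all $v\not\sim u$ is the indicator of the block of $u$. Thus $U=U_P$.

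\begin{theorem}\label{thm:exact}
Over every field $K$, the following hold.
\begin{enumerate}
\item $\bpi(H)=c_{\min}+1=\ncrank(\bM_\Gamma)+m+n-N$.
\item The space $(U_{\max})^\circ$ is the largest folded minimizer. It equals $U_P$ for a folded partition $P$, and $J_P$ is the smallest element of $\Crit(H)$.
\item The set $\Crit(H)$ has a largest element $H_{\max}$. For $g\in F$,
\[
g\in H_{\max}\iff\bpi(\langle H,g\rangle)=\bpi(H).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $U=(U_{\max})^\circ$. By Lemma~\ref{lem:fold}, $U$ is a folded minimizer. Every folded minimizer lies in $U_{\max}$, and hence in $U$. By Lemma~\ref{lem:product}, $UU$ is a folded minimizer, so $UU\subseteq U$. Thus $U$ is a unital subalgebra, and $U=U_P$ for some partition $P$.

By Lemma~\ref{lem:UP}, $P$ is folded and $\rk J_P=c_{\min}+1$. Every folded partition $P'$ has $\rk J_{P'}=c(U_{P'})+1\ge c_{\min}+1$. Lemmas~\ref{lem:partitions} and~\ref{lem:reduction} now give item 1.

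If $P'$ is optimal, then $U_{P'}$ is a folded minimizer, so $U_{P'}\subseteq U_P$. This means that $P$ refines $P'$, and so $J_P\le J_{P'}$. This proves item 2.

For item 3, let $P_1,P_2$ be optimal, and put $T=(U_{P_1}\cap U_{P_2})^\circ$. By Lemmas~\ref{lem:lattice} and~\ref{lem:fold}, $T$ is a folded minimizer. The space $TT$ is folded and lies in the algebra $U_{P_1}\cap U_{P_2}$, so $TT\subseteq T$. Hence $T=U_{P_3}$ for an optimal partition $P_3$ coarser than both $P_1$ and $P_2$. So any two elements of $\Crit(H)$ lie in a third. Since $\Crit(H)$ is finite, it has a largest element $H_{\max}$.

We always have $\bpi(\langle H,g\rangle)\ge\bpi(H)$. If $g\in H_{\max}$, then the overgroup $H_{\max}$ shows that equality holds. Conversely, if equality holds, any $J\in\Crit(\langle H,g\rangle)$ belongs to $\Crit(H)$. Then $g\in J\le H_{\max}$.
\end{proof}

\section{Computing the optimal overgroups}\label{sec:algorithms}

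The compressed rank and $H_{\max}$ require only values of the non-commutative rank. For $H_{\min}$ we need the particular subspace $U_{\max}$, whereas Theorem~\ref{thm:IQS} promises just some optimal subspace. We break ties by giving the source slightly more weight than the target. Integer weights are encoded by repeating blocks, as in~\cite{DM17,GGOW18}.

\begin{lemma}\label{lem:largest}
For a suitable prime $p=\mathrm{poly}(N)$ and $K=\mathbb F_p$, the space $U_{\max}$ can be computed in deterministic time $\mathrm{poly}(N)$.
\end{lemma}

\begin{proof}
Let $\bM=\bM_\Gamma$, with spaces $X$ and $Y$ as in Construction~\ref{con:main}. Let $\bM'$ consist of all the maps
\[
M_i\otimes E_{jk}:X\otimes K^{N+1}\to Y\otimes K^N,
\]
where $E_{jk}$ runs over the $N\times(N+1)$ matrix units. Choose a prime $p=\mathrm{poly}(N)$ large enough for Theorem~\ref{thm:IQS} to apply to $\bM'$. Such a prime can be found by trial division. Compute an optimal subspace $W'$ for $\bM'$.

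Let $W\subseteq X$ be the span of the $N+1$ components of all the vectors in $W'$. Then $W'\subseteq W\otimes K^{N+1}$, and
\[
\bM'(W')=\bM(W)\otimes K^N=\bM'(W\otimes K^{N+1}).
\]
Optimality therefore forces $W'=W\otimes K^{N+1}$. Comparing with the other subspaces of this form, we see that $W$ maximizes
\[
(N+1)\dim W-N\dim\bM(W)=N\big(\dim W-\dim\bM(W)\big)+\dim W .
\]
Since $0\le\dim W<N$, the space $W$ is optimal for $\bM$ and has the largest dimension among optimal subspaces. By Lemmas~\ref{lem:reduction} and~\ref{lem:lattice}, its preimage in $K^V$ is $U_{\max}$.
\end{proof}

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm 2: the extreme optimal overgroups.}

\textbf{Input:} words $w_1,\dots,w_m$.
\begin{enumerate}
\item Run Algorithm 1 on $H$, and on $\langle H,g_ug_v^{-1}\rangle$ for every pair of distinct vertices $u,v$. Let $P^+$ be the partition that joins $u$ and $v$ when the two answers agree.
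\item Compute $U_{\max}$ by Lemma~\ref{lem:largest}, and then $(U_{\max})^\circ$ by Lemma~\ref{lem:fold}.
\item Let $P^-$ be the partition that joins $u$ and $v$ when every function in $(U_{\max})^\circ$ agrees on them.
\end{enumerate}
\textbf{Output:} the graphs $\Gamma/P^+$ and $\Gamma/P^-$.
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm 1 is correct by item 1 of Theorem~\ref{thm:exact}. It runs in polynomial time by Theorem~\ref{thm:GGOW}.

Step 1 of Algorithm 2 makes at most $N^2$ calls to Algorithm 1, each on words of total length at most $3N$. By item 3 of Theorem~\ref{thm:exact}, it finds $P^+=P_{H_{\max}}$. Lemma~\ref{lem:partitions} then gives $J_{P^+}=H_{\max}$. By item 2 of the same theorem, $J_{P^-}=H_{\min}$. Steps 2 and 3 use polynomially many operations in a field of polynomial size. The bases, and the expressions for the $w_i$, are read off the two graphs as in Section~\ref{sec:partitions}.

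It remains to list $\Crit(H)$. Let $h_1,\dots,h_\ell$, where $\ell\le N^2$, be the words $g_ug_v^{-1}$ with $u\ne v$. By Lemma~\ref{lem:partitions}, a subgroup $J\in\Crit(H)$ is determined by the set $\{i:h_i\in J\}$. Call a pair of disjoint index sets $(I,O)$ \emph{feasible} if some $J\in\Crit(H)$ contains $h_i$ for all $i\in I$ and for no $i\in O$.

Put $H'=\langle H,\ h_i:i\in I\rangle$. If $\bpi(H')>\bpi(H)$, then $(I,O)$ is not feasible. Otherwise the members of $\Crit(H)$ containing $H'$ are exactly the members of $\Crit(H')$. In that case $(I,O)$ is feasible if and only if $H'_{\min}$ contains no $h_i$ with $i\in O$. So feasibility can be tested in polynomial time.

Now perform a depth-first search that assigns $1,2,\dots,\ell$ in turn to $I$ or to $O$, entering only feasible pairs. Every feasible pair extends to a feasible complete assignment, and these assignments correspond bijectively to $\Crit(H)$. At each of them, output $H'_{\min}$. The search has depth $\ell$, so the delay is $O(\ell+1)$ feasibility tests.
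\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
Work over $\Q$. The tuple $\bM=\bM_\Gamma$ can be written down from the words in logarithmic space. Let $r=\ncrank(\bM)\le N$, and consider
\[
B=\sum_iM_i\otimes B_i,
\]
where the $B_i$ are $N\times N$ matrices. Let $W$ be an optimal subspace. Then $B$ maps $W\otimes\Q^N$ into $\bM(W)\otimes\Q^N$, so $\operatorname{rank}B\le rN$ for every choice of the $B_i$.

Suppose $r\ge1$. By Theorem~\ref{thm:skew}, some choice of $r$ rows and $r$ columns gives a tuple of $r\times r$ submatrices with non-commutative rank $r$. By Theorem~\ref{thm:DM}, the corresponding $rN\times rN$ minor of $B$ is a non-zero polynomial in the entries of the $B_i$. Its degree is at most $N^2$.

Choose these entries independently and uniformly from $\{1,\dots,S\}$. By the Schwartz--Zippel lemma, $\operatorname{rank}B=rN$ with probability at least $1-N^2/S$. This holds trivially when $r=0$. The rank of an integer matrix can be computed in $\mathrm{NC}^2$~\cite{Mul87}. We thus obtain $r$, and with it $\bpi(H)$.

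The calls in step 1 of Algorithm 2 do not depend on one another, so they can run in parallel. There are at most $N^2$ of them, each of length at most $3N$. With $S=100N^4$, all are correct with probability at least $0.9$, and they determine $\Gamma/P^+$. By item 3 of Theorem~\ref{thm:exact}, membership of a word in $H_{\max}$ takes two calls.
\end{proof}

\section{Inertia and the primitivity rank}\label{sec:consequences}

The number $\rk H$ and membership in $H$ can be computed in polynomial time by Stallings folding~\cite{Sta83}. Together with Theorem~\ref{thm:main}, this gives the remaining applications.

\begin{corollary}
There is a deterministic polynomial time algorithm that decides whether $H$ is inert. If it is not, the algorithm outputs a subgroup $J$ with $\rk(H\cap J)>\rk J$.
\end{corollary}

\begin{proof}
If $\bpi(H)=\rk H$, then $H$ is inert by Theorem~\ref{thm:jaikin}. Otherwise $J=H_{\max}$ satisfies $\rk(H\cap J)=\rk H>\rk J$.
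\end{proof}

\begin{corollary}
There is a deterministic polynomial time algorithm that decides whether $\pi(H)\le\rk H$ and, if so, computes $\pi(H)$.
\end{corollary}

\begin{proof}
Test whether every basis element of $H_{\max}$ lies in $H$. If so, then $\Crit(H)=\{H\}$. Every proper overgroup then has rank greater than $\rk H$, and so $\pi(H)>\rk H$.

Otherwise $H_{\max}$ properly contains $H$ and has rank $\bpi(H)\le\rk H$. So $H$ is not a free factor of $H_{\max}$, and $\pi(H)\le\bpi(H)$. The reverse inequality holds by definition. Hence $\pi(H)=\bpi(H)$.
\end{proof}

\section{Conclusion and open questions}\label{sec:open}

We have shown that overgroups of least rank in a free group can be found in polynomial time. The problem is purely combinatorial, and the solution replaces partitions by subspaces, where non-commutative rank applies and a canonical optimum is again a partition. Several questions remain.

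\begin{enumerate}
\item Is there a polynomial time algorithm that works directly on the graph, in the way augmenting paths do for matchings? Our running time is inherited from general algorithms for non-commutative rank, and we have not tried to optimize it.

\item Can $\bpi(H)$ be computed in polynomial time when the words are given by straight-line programs? The matrices of Construction~\ref{con:main} then have exponential size.

\item Is there a similar algorithm for closed surface groups, whose subgroup rigidity is studied in~\cite{SR26}? Our reduction uses the absence of relations among the letters, and it does not apply to these groups as it stands.
\end{enumerate}

\begin{thebibliography}{GGOW20}

\bibitem[AM84]{AM84} J.~Avenhaus and K.~Madlener. The Nielsen reduction and P-complete problems in free groups. \emph{Theoret. Comput. Sci.} 32, 1984.

\bibitem[BSZ18]{BSZ18} C.~Bachoc, O.~Serra and G.~Z\'emor. Revisiting Kneser's theorem for field extensions. \emph{Combinatorica} 38, 2018.

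\bibitem[DM17]{DM17} H.~Derksen and V.~Makam. Polynomial degree bounds for matrix semi-invariants. \emph{Adv. Math.} 310, 2017.

\bibitem[DV96]{DV96} W.~Dicks and E.~Ventura. \emph{The group fixed by a family of injective endomorphisms of a free group}. Contemp. Math. 195, AMS, 1996.

\bibitem[FR04]{FR04} M.~Fortin and C.~Reutenauer. Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank. \emph{S\'em. Lothar. Combin.} 52, 2004.

\bibitem[Fri15]{Fri15} J.~Friedman. Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture. \emph{Mem. Amer. Math. Soc.} 233, 2015.

\bibitem[GGOW18]{GGOW18} A.~Garg, L.~Gurvits, R.~Oliveira and A.~Wigderson. Algorithmic and optimization aspects of Brascamp--Lieb inequalities, via operator scaling. \emph{Geom. Funct. Anal.} 28, 2018.

\bibitem[GGOW20]{GGOW20} A.~Garg, L.~Gurvits, R.~Oliveira and A.~Wigderson. Operator scaling: theory and applications. \emph{Found. Comput. Math.} 20, 2020.

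\bibitem[IQS18]{IQS18} G.~Ivanyos, Y.~Qiao and K.~V.~Subrahmanyam. Constructive non-commutative rank computation is in deterministic polynomial time. \emph{Comput. Complexity} 27, 2018.

\bibitem[Iva18]{Iva18} S.~V.~Ivanov. The intersection of subgroups in free groups and linear programming. \emph{Math. Ann.} 370, 2018.

\bibitem[Jai24]{Jai24} A.~Jaikin-Zapirain. Free groups are $L^2$-subgroup rigid. arXiv:2403.09515.

\bibitem[KS24]{KS24} D.~Kielak and B.~Sun. Agrarian and $\ell^2$-Betti numbers of locally indicable groups, with a twist. \emph{Math. Ann.} 390, 2024.

\bibitem[Lew74]{Lew74} J.~Lewin. Fields of fractions for group algebras of free groups. \emph{Trans. Amer. Math. Soc.} 192, 1974.

\bibitem[Mul87]{Mul87} K.~Mulmuley. A fast parallel algorithm to compute the rank of a matrix over an arbitrary field. \emph{Combinatorica} 7, 1987.

\bibitem[MVW07]{MVW07} A.~Miasnikov, E.~Ventura and P.~Weil. Algebraic extensions in free groups. In \emph{Geometric Group Theory}, Trends Math., Birkh\"auser, 2007.

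\bibitem[N\'er90]{Ner90} J.~N\'eraud. Elementariness of a finite set of words is co-NP-complete. \emph{RAIRO Inform. Th\'eor. Appl.} 24, 1990.

\bibitem[PP15]{PP15} D.~Puder and O.~Parzanchevski. Measure preserving words are primitive. \emph{J. Amer. Math. Soc.} 28, 2015.

\bibitem[Sho26]{Sho26} Y.~Shomroni. Probabilistic Hanna Neumann conjectures. With an appendix joint with N.~Ta~Shma. arXiv:2601.00053.

\bibitem[SR26]{SR26} Subgroup rigidity over arbitrary fields: surface and limit groups. Preprint, arXiv:2612.32295.

\bibitem[Sta83]{Sta83} J.~R.~Stallings. Topology of finite graphs. \emph{Invent. Math.} 71, 1983.

\bibitem[Tak51]{Tak51} M.~Takahasi. Note on chain conditions in free groups. \emph{Osaka Math. J.} 3, 1951.

\end{thebibliography}

\end{document}
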